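\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Qpb}{\overline{\mathbb{Q}}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\aug}{aug}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\setcounter{tocdepth}{1}
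\numberwithin{equation}{section}

\title[The main conjecture for extensions of exponent $p$]{A short proof of the Iwasawa main conjecture for certain non-commutative $p$-extensions of totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hara's theorem on the non-commutative Iwasawa main conjecture for totally real extensions with Galois group $P\times\Zp$, where $P$ is the group of unipotent upper triangular $4\times4$ matrices over $\Fp$ and $p\geq5$. It applies to every finite group $P$ of odd prime exponent $p$. The congruences required of the abelian $p$-adic zeta functions turn out to follow from their Galois invariance and class field theory. One exponential series then produces the non-commutative zeta function.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{Introduction}

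The main conjecture of Coates, Fukaya, Kato, Sujatha and Venjakob \cite{CFKSV,FK} asks for an element of $K_1$ of a localized Iwasawa algebra which interpolates $L$-values and whose boundary is the class of an arithmetic complex. For totally real fields, the first non-commutative cases are due to Kato \cite{Kato}, Ritter and Weiss \cite{RW2}, Kakde \cite{Kakde1} and Hara \cite{Hara1}. We give a new proof of the main theorem of \cite{Hara1}, which reads as follows.

Let $F$ be a totally real number field with cyclotomic $\Zp$-extension $F^{\cyc}$. Let $F^\infty\supseteq F^{\cyc}$ be a totally real Galois extension of $F$, unramified outside a finite set of primes.

\begin{thm}[Hara; see Theorem \ref{thm:main}]\label{thm:hara}
Suppose that
\begin{enumerate}[$(1)$]
\item $\Gal(F^\infty/F)\cong P\times\Zp$, where $P$ is the group of unipotent upper triangular matrices in $\mathrm{GL}_4(\Fp)$;
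\item $p\geq5$;
\item $\mu((F')^{\cyc}/F')=0$ for some finite extension $F'$ of $F$ in $F^\infty$.
\end{enumerate}
Then $F^\infty/F$ has a $p$-adic zeta function which satisfies the main conjecture.
\end{thm}

Hara extended this to all $P$ of exponent $p$ in \cite{Hara2}. Ritter and Weiss \cite{RW3} and Kakde \cite{Kakde2} then removed the restriction on the Galois group. These proofs start from the abelian theory, that is, from the theorems of Deligne--Ribet \cite{DR} and Wiles \cite{Wiles}, and add two substantial steps. The first is a study of $K_1$ of the Iwasawa algebra, and of its completed localization, by the integral logarithm of Oliver and Taylor. It reduces the problem to congruences between abelian zeta functions. The second proves these congruences by means of Hilbert--Eisenstein series and the $q$-expansion principle. Jin \cite{Jin} treats the congruence for extensions of degree $p$ by Shintani cones instead.

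We start from the same abelian theory, but need neither step. Put $\Lambda=\Zp[[\Gal(F^{\cyc}/F)]]$. Following Burns, we divide the $p$-adic $L$-functions by a characteristic element $f$. This gives a function $u$ on the characters of $P$, and a unit $u_U\in\Lambda[U^{\ab}]$ for each subgroup $U\subseteq P$. Let $I_U\subseteq\Lambda[U^{\ab}]$ be the image of the trace for the conjugation action of $W_U=N_P(U)/U$. The theorem follows by induction on $|P|$ from two statements.

\begin{prop}[=Proposition \ref{prop:cong}]\label{prop:A}
We have $u_U\in\Lambda+I_U$ for every $U$.
\end{prop}

\begin{prop}[see Proposition \ref{prop:exp}]\label{prop:B}
Let $z\neq1$ be a central commutator of $P$. If these congruences hold and $u$ is trivial on the characters of $P/\langle z\rangle$, then $u$ is the determinant of a unit of $\Lambda[P]$.
\end{prop}

The reason for Proposition \ref{prop:A} is that zeta functions also exist for larger extensions. By a classical theorem of Tate, $U^{\ab}$ is a quotient of an abelian Galois group on which $W_U$ acts freely away from the fibre over $1$. The element $u_U$ is the image of an invariant element of the larger group ring, and summing over the fibres gives the congruence. To our knowledge this argument is new. Proposition \ref{prop:B} needs only the ordinary logarithm and exponential. It also needs no separate treatment of torsion in $K_1$, because the congruences put the values of $u$ in the range where the logarithm is injective.

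The other ideas are borrowed. The use of $u$ is Burns' technique, as presented in \cite{Kato,Hara1}. Describing elements of $K_1$ by functions on characters goes back to Fr\"ohlich and, in this setting, to \cite{RW1}. Congruences of the shape ``a constant modulo traces'', and the vanishing of the transfer in exponent $p$, appear in \cite[\S7]{Hara1}, where orbits are counted in Fourier coefficients. The normalization of $f$ by the zeta function of a quotient is the inductive technique of \cite[\S8]{Hara1} and \cite{Hara2}, which Hara credits to Tsuji. The use of a central commutator to make an exponential converge comes from Oliver \cite[Chapter 6]{Oliver}.

\subsection{Overview}

Sections 1 and 2 recall the formulation of the conjecture and the abelian theory. Section 3 states the theorem and defines $u$. The new argument occupies \S4, which is algebraic, and \S5, which proves the congruences. We conclude in \S6.

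Apart from standard facts about $K$-groups and the complex in the conjecture, we quote three results: Theorem \ref{thm:DR} (Deligne--Ribet), Theorem \ref{thm:wiles} (Wiles) and Theorem \ref{thm:tate} (Tate). No non-abelian case of the main conjecture is assumed.

\tableofcontents

\subsection{Notation}

The prime $p$ is odd. We embed $\overline{\Q}$ in $\mathbb{C}$ and in $\Qpb$ once and for all, and write $G_k$ for the absolute Galois group of a field $k$. Put
\[
\Gamma=\Gal(F^{\cyc}/F),\quad \Lambda=\Zp[[\Gamma]],\quad R=\Lambda_{(p)},\quad \cQ=\Qpb\otimes_{\Qp}\mathrm{Frac}(\Lambda).
\]
Let $\cO=\Zp[\mu_p]$, let $\pi$ be a uniformizer of $\cO$, and put $\Lambda_{\cO}=\cO[[\Gamma]]\subseteq\cQ$.

For a finite group $U$, we write $\Ch(U)$ for its group of virtual $\Qpb$-valued characters, and $\aug$ for the augmentation of a group ring. A linear character $\psi$ of $U$ extends to an $R$-algebra homomorphism $\psi\colon R[U^{\ab}]\to\cQ$. An element of $R[U^{\ab}]$ is determined by its images under all these maps. Recall that every irreducible character of a finite $p$-group is induced from a linear character of a subgroup.

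\section{Preliminaries on $K$-groups}

Let $P$ be a finite $p$-group and $G=P\times\Gamma$, so that $\Lambda(G)=\Zp[[G]]=\Lambda[P]$. The rings $\Lambda[P]$ and $R[P]$ are local: an element is a unit exactly when its augmentation is. Hence every class in their $K_1$-groups is represented by a unit, and units lift along surjections of finite $p$-groups.

The canonical Ore set $S$ of \cite{CFKSV} consists of those $s\in\Lambda[P]$ for which $\Lambda[P]/\Lambda[P]s$ is finitely generated over $\Zp$. A finitely generated $\Lambda$-module $X$ is finitely generated over $\Zp$ if and only if $R\otimes_\Lambda X=0$. Thus $S=\Lambda[P]\cap R[P]^\times$ and $\Lambda(G)_S=R[P]$. The localization sequence \cite[IX, (6.3)]{Bass} reads
\begin{equation}\label{eq:loc}
K_1(\Lambda[P])\longrightarrow K_1(R[P])\xrightarrow{\ \partial\ }K_0(\Lambda[P],R[P])\longrightarrow0.
\end{equation}
Here $\partial$ is onto because $K_0(\Lambda[P])=\Z=K_0(R[P])$. The sequence is compatible with restriction to subgroups and with passage to quotients of $P$.

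An element $x\in K_1(R[P])$ defines a homomorphism
\[
\Det(x)\colon\Ch(P)\longrightarrow\cQ^\times,\qquad \Det(x)(\chi)=\det\rho(x),
\]
where $\rho$ is a representation with character $\chi$, extended $R$-linearly. For a subgroup $U\subseteq P$, let
\[
\theta_U\colon K_1(R[P])\longrightarrow K_1(R[U])\longrightarrow R[U^{\ab}]^\times
\]
be the norm followed by the projection. If we apply a linear character $\psi$ of $U$ to the matrix of multiplication by a unit $x$ on the free $R[U]$-module $R[P]$, we get the matrix of $x$ in the induced representation. Therefore
\begin{equation}\label{eq:theta}
\psi(\theta_U(x))=\Det(x)(\Ind_U^P\psi).
\end{equation}

\section{Review of Iwasawa theory for totally real fields}

\subsection{$p$-adic $L$-functions}

Let $\kappa$ be the cyclotomic character. In this section $\phi$ runs over the characters of $\Gamma$ of finite order, and $r$ over the positive multiples of $p-1$. An element of $\cQ$ has a value in $\Qpb\cup\{\infty\}$ at each character $\phi\kappa^r$ of $\Gamma$. These values determine it, by Weierstrass preparation.

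Let $E/F$ be any finite Galois $p$-extension, with group $P$. It is totally real since $p$ is odd, and it need not be disjoint from $F^{\cyc}$. Let $\Sigma$ be a finite set of finite primes of $F$, containing those above $p$ and those ramified in $E$. We write $L_\Sigma$ for Artin $L$-functions over $F$ without their Euler factors at $\Sigma$.

\begin{thm}[Deligne--Ribet \cite{DR}; see also \cite{CN,Serre2}]\label{thm:DR}
For each subgroup $U\subseteq P$ there is an element $\xi_{U,\Sigma}\in R[U^{\ab}]$ such that, for every linear character $\psi$ of $U$, the value of $\psi(\xi_{U,\Sigma})$ at $\phi\kappa^r$ is $L_\Sigma(1-r,\phi\cdot\Ind_U^P\psi)$.
\end{thm}

Indeed, take the zeta pseudomeasure on $A=\Gal(E^{[U,U]}F^{\cyc}/E^U)$, an open subgroup of $U^{\ab}\times\Gamma$. For $1\neq\gamma\in A\cap\Gamma$, its product with $1-\gamma\in R^\times$ lies in $\Zp[[A]]\subseteq\Lambda[U^{\ab}]$. The stated formula is its usual interpolation property, since Artin $L$-functions are invariant under induction.

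These $L$-values are non-zero by the functional equation, and the characters $\Ind_U^P\psi$ generate $\Ch(P)$. So there is a unique homomorphism $\cL_\Sigma\colon\Ch(P)\to\cQ^\times$ such that $\cL_\Sigma(\chi)$ takes the value $L_\Sigma(1-r,\phi\chi)$ at every $\phi\kappa^r$. It is compatible with inflation, and
\begin{equation}\label{eq:xi}
\psi(\xi_{U,\Sigma})=\cL_\Sigma(\Ind_U^P\psi).
\end{equation}
For a larger finite set $\Sigma'$, comparison of the values at $\phi\kappa^r$ gives
\begin{equation}\label{eq:euler}
\cL_{\Sigma'}=\Det(e)\,\cL_\Sigma,\qquad e=\prod_{v\in\Sigma'\setminus\Sigma}\bigl(1-(Nv)^{-1}\mathrm{Fr}_v\bigr).
\end{equation}
Here $\mathrm{Fr}_v\in P\times\Gamma$ is an arithmetic Frobenius element, and the product is taken in any order. The image of $\mathrm{Fr}_v$ in $\Gamma$ is non-trivial, so $\aug(e)\notin p\Lambda$ and $e\in R[P]^\times$.

\subsection{The main conjecture}\label{ss:mc}

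Suppose now that $G=\Gal(F^\infty/F)$ is the direct product of a finite $p$-group $P$ and a copy of $\Zp$. Then $P=\Gal(F^\infty/F^{\cyc})$, and the second factor maps isomorphically onto $\Gamma$. Let $M$ be the fixed field of that factor. Thus $\Gal(M/F)=P$ and $F^\infty=MF^{\cyc}$.

Fix any finite set $\Sigma$ of finite primes containing those ramified in $F^\infty$; this includes the primes above $p$. The complex
\[
C=C_{F^\infty/F}=\mathrm{RHom}\bigl(\mathrm{R}\Gamma_{\text{\'et}}(\mathrm{Spec}\,\cO_{F^\infty}[1/\Sigma],\Qp/\Zp),\Qp/\Zp\bigr)
\]
is perfect over $\Lambda[P]$. It has $H^0(C)=\Zp$ and $H^{-1}(C)=X_\Sigma(F^\infty)$, the Galois group of the maximal abelian pro-$p$ extension of $F^\infty$ unramified outside $\Sigma$, and no other cohomology. For $N\trianglelefteq U\subseteq P$ one has
\begin{equation}\label{eq:bc}
\Lambda[U/N]\otimes^{\mathbb{L}}_{\Lambda[U]}C\cong C_{M^NF^{\cyc}/M^U}.
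\end{equation}
For these facts see \cite{FK} and \cite[\S2.3]{Kakde2}.

The hypothesis $\mu=0$ in Theorem \ref{thm:hara} says that $X_\Sigma((F')^{\cyc})$ is finitely generated over $\Zp$. By inflation-restriction and Nakayama's lemma (see \cite[\S2.3]{Kakde2}), it is equivalent to
\begin{equation}\tag{$\mu$}
X_\Sigma(F^\infty)\text{ is finitely generated over }\Zp.
\end{equation}
This means that $R\otimes_\Lambda C$ is acyclic, which is exactly the condition for $C$ to have a class $[C]$ in $K_0(\Lambda[P],R[P])$. We assume it from now on. It passes to all the extensions in \eqref{eq:bc}.

A \emph{characteristic element} is an $f\in K_1(R[P])$ with $\partial f=-[C]$. One exists by \eqref{eq:loc}. A \emph{$p$-adic zeta function} is a $\xi\in K_1(R[P])$ such that
\[
\xi(\rho\otimes\kappa^r)=L_\Sigma(1-r,\rho)
\]
for all Artin representations $\rho$ of $G$ and all $r$. An irreducible $\rho$ has character $\chi\phi$ with $\chi\in\Ch(P)$, and the evaluation $\xi(\rho\otimes\kappa^r)$ of \cite{CFKSV} is the value of $\Det(\xi)(\chi)$ at $\phi\kappa^r$. So $\xi$ is a $p$-adic zeta function if and only if $\Det(\xi)=\cL_\Sigma$. It \emph{satisfies the main conjecture} if it is also a characteristic element.

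\begin{thm}[Wiles \cite{Wiles}]\label{thm:wiles}
If $P$ is abelian and $(\mu)$ holds, then $\xi_{P,\Sigma}$ is a unit of $R[P]$ and $\partial\xi_{P,\Sigma}=-[C]$.
\end{thm}

This is the form of the abelian main conjecture used in \cite{Hara1}. The translation from Wiles' statement is given in \cite[\S1.2]{Kakde1}.

\section{The main theorem and Burns' reduction}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
In the setting of \S\ref{ss:mc}, assume $(\mu)$, and assume that $g^p=1$ for all $g\in P$. Then there is an element $\xi\in K_1(\Lambda(G)_S)$ with $\Det(\xi)=\cL_\Sigma$ and $\partial\xi=-[C]$.
\end{thm}

This contains Theorem \ref{thm:hara}: if $Y$ is a strictly upper triangular $4\times4$ matrix over $\Fp$ and $p\geq5$, then $(1+Y)^p=1+Y^p=1$. As in \cite{Hara1}, uniqueness of $\xi$ is not part of the assertion. For the rest of the paper, $P$ is as in Theorem \ref{thm:main}.

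\subsection{Burns' reduction}

For a characteristic element $f$ and a subgroup $U\subseteq P$, put
\begin{equation}\label{eq:u}
u=\cL_\Sigma/\Det(f),\qquad u_U=\xi_{U,\Sigma}\,\theta_U(f)^{-1}.
\end{equation}
By \eqref{eq:bc}, $\theta_U(f)$ is a characteristic element for the abelian extension $M^{[U,U]}F^{\cyc}/M^U$. By Theorem \ref{thm:wiles}, so is $\xi_{U,\Sigma}$. Hence $\partial u_U=0$. Now \eqref{eq:loc}, \eqref{eq:theta} and \eqref{eq:xi} give
\begin{equation}\label{eq:uU}
u_U\in\Lambda[U^{\ab}]^\times,\qquad \psi(u_U)=u(\Ind_U^P\psi)
\end{equation}
for every linear character $\psi$ of $U$. If $u=\Det(x)$ for some $x\in\Lambda[P]^\times$, then $\xi=xf$ satisfies Theorem \ref{thm:main}.

\section{Construction of a unit by the exponential}

For a subgroup $U\subseteq P$, the group $W_U=N_P(U)/U$ acts on $U^{\ab}$ by conjugation. It is non-trivial when $U\neq P$, because $P$ is a $p$-group. Put
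\[
\tr_U(a)=\sum_{w\in W_U}a^w,\qquad I_U=\tr_U\bigl(\Lambda[U^{\ab}]\bigr).
\]

\begin{lem}\label{lem:ver}
If $U\trianglelefteq V\subseteq P$ and $(V:U)=p$, then the transfer $\Ver\colon V^{\ab}\to U^{\ab}$ is trivial. If $U\neq P$, then $\prod_{w\in W_U}g^w=1$ for all $g\in U^{\ab}$.
\end{lem}

\begin{proof}
For $s\in V\setminus U$, the coset representatives $1,s,\dots,s^{p-1}$ give $\Ver(s)=s^p=1$. Such elements $s$ generate $V$. For the second claim, choose a subgroup $V/U\subseteq W_U$ of order $p$. The product over a coset $w(V/U)$ is $\Ver(g^w)=1$.
\end{proof}

\begin{prop}\label{prop:exp}
Let $z\neq1$ be a central element of $P$ which is a commutator, and put $\overline{P}=P/\langle z\rangle$. Let $u\colon\Ch(P)\to\cQ^\times$ be a homomorphism such that
\begin{enumerate}[\upshape(a)]
\item $u$ is trivial on $\Ch(\overline{P})$;
\item for each subgroup $U\subseteq P$ there is $u_U\in\Lambda+I_U$ with $\psi(u_U)=u(\Ind_U^P\psi)$ for all linear characters $\psi$ of $U$.
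\end{enumerate}
Then $u=\Det(x)$ for some $x\in\Lambda[P]^\times$.
\end{prop}

\begin{proof}
\emph{Step 1: the values of $u$ lie in $1+\pi^2\Lambda_{\cO}$.}
It is enough to treat an irreducible character $\chi$. If $\chi$ is linear, then $\chi(z)=1$, and $u(\chi)=1$ by (a). Otherwise $\chi=\Ind_U^P\psi$ with $U\neq P$ and $\psi$ linear. Since $z$ acts as a scalar, $\chi(z)\neq0$, which forces $z\in U$. Hence $\Ind_U^P1\in\Ch(\overline{P})$, and
\[
\aug(u_U)=u(\Ind_U^P1)=1.
\]
The map $g\mapsto\psi(g)-1$ is a homomorphism from $U^{\ab}$ to the additive group $\cO/\pi^2$. So Lemma \ref{lem:ver} gives
\[
(\psi-\aug)(\tr_U g)=\sum_{w\in W_U}(\psi(g^w)-1)\equiv\psi\Bigl(\prod_{w\in W_U}g^w\Bigr)-1=0\pmod{\pi^2}.
\]
Thus $\psi-\aug$ maps $\Lambda+I_U$ into $\pi^2\Lambda_{\cO}$, and $u(\chi)=\psi(u_U)\equiv1\pmod{\pi^2}$.

\smallskip
\emph{Step 2: the logarithm of $u$ is integral.}
The $p$-adic series $\log$ and $\exp$ are inverse isomorphisms between $1+\pi^2\Lambda_{\cO}$ and $\pi^2\Lambda_{\cO}$. Put $\ell=\log u$, and extend it to a $\Qpb$-linear map from class functions on $P$ to $\cQ$. For a conjugacy class $c$ with characteristic function $\delta_c$, put $t_c=\ell(\delta_c)$. Then
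\begin{equation}\label{eq:t}
\ell(\chi)=\sum_c t_c\,\chi(c).
\end{equation}
We claim that $t_c\in\Lambda$ for all $c$.

Let $1\neq g\in c$, let $U=\langle g\rangle$, and let $n=|W_U|$. Then $p\mid n$, since $P$ is not abelian. The $p$-group $N_P(U)$ acts trivially on $U$, which has order $p$. It is therefore the centralizer of $g$, and $I_U=n\Lambda[U]$. The element $a=\aug(u_U)=u(\Ind_U^P1)$ is a unit of $\Lambda$ lying in $1+\pi^2\Lambda_{\cO}$, by Step 1. By (b) we may write $u_U=au'$ with $u'\in1+n\Lambda[U]$. Then
\[
\log u'\in n\Lambda[U],\qquad \ell(\Ind_U^P\psi)=\log a+\psi(\log u').
\]
Inducing the characteristic function of $\{g\}$ from $U$ to $P$ gives
\[
n\,\delta_c=\frac1p\sum_\psi\psi(g)^{-1}\Ind_U^P\psi,
\]
where $\psi$ runs over the linear characters of $U$. Apply $\ell$. The terms $\log a$ cancel because $g\neq1$, so $nt_c$ is the coefficient of $g$ in $\log u'$. Hence $t_c\in\Lambda$ for $c\neq\{1\}$.

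By (a), $\ell$ vanishes on class functions inflated from $\overline{P}$. So for each conjugacy class $d$ of $\overline{P}$,
\begin{equation}\label{eq:fibre}
\sum_{c\,\mapsto\, d}t_c=0.
\end{equation}
Taking $d=\{1\}$ shows that $t_{\{1\}}\in\Lambda$ as well.

\smallskip
\emph{Step 3: exponentiation.}
Choose an element $g_d\in P$ above each class $d$. Each class $c$ above $d$ contains an element $z^{i_c}g_d$. By \eqref{eq:t} and \eqref{eq:fibre},
\[
\ell(\chi)=\sum_d\sum_{c\,\mapsto\, d}t_c\,\chi\bigl((z^{i_c}-1)g_d\bigr)=\chi\bigl((z-1)b\bigr)
\]
for some $b\in\Lambda[P]$ independent of $\chi$; here $\chi$ is extended $\Lambda$-linearly. As $z$ is a commutator, some $h\in P$ is conjugate to $zh$, and then $\chi((z-1)h)=0$ for all $\chi$. Replacing $b$ by $b-\aug(b)h$, we may assume that $\aug(b)=0$. The augmentation ideal of $\Fp[P]$ is nilpotent, so now $b^m\to0$ $p$-adically.

Expanding $(1+(z-1))^p=1$ shows that $(z-1)^p\in p(z-1)\Zp[P]$. Hence $(z-1)^m$ is divisible by $p^{\lfloor(m-1)/(p-1)\rfloor}$ for $m\geq1$. Since $v_p(m!)\leq(m-1)/(p-1)$, we get $(z-1)^m/m!\in\Zp[P]$. So the power series
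\[
x(T)=\exp\bigl(T(z-1)b\bigr)=\sum_{m\geq0}\frac{(z-1)^m}{m!}\,b^mT^m
\]
has coefficients in $\Lambda[P]$ which tend to $0$ $p$-adically. Put $x=x(1)$. It has augmentation $1$, so it is a unit of $\Lambda[P]$.

Let $\rho$ be an irreducible representation of $P$ with character $\chi$. Being monomial, it can be realized over $\cO$. As formal power series,
\[
\det\rho(x(T))=\exp\bigl(T\chi((z-1)b)\bigr)=\exp(T\ell(\chi)).
\]
Setting $T=1$ is a ring homomorphism on the power series over $\Lambda_{\cO}$ whose coefficients tend to $0$. Therefore $\Det(x)(\chi)=\exp\ell(\chi)=u(\chi)$.
\end{proof}

\section{Congruences from Galois invariance}

\subsection{An auxiliary extension}

We use the following consequence of global class field theory.

\begin{thm}[Tate; {\cite[\S6, Theorem 4]{Serre1}}]\label{thm:tate}
For every number field $k$ we have $H^2(G_k,\Qp/\Zp)=0$, where $G_k$ acts trivially.
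\end{thm}

The next lemma is a standard property of groups of strict cohomological dimension two; compare \cite[III, \S6]{NSW}.

\begin{lem}\label{lem:90}
Let $K/k$ be a cyclic extension of number fields with group $\Delta=\langle\sigma\rangle$. Let $\psi$ be a linear character of $G_K$ of $p$-power order which is trivial on the image of $\Ver\colon G_k^{\ab}\to G_K^{\ab}$. Then there is a linear character $\eta$ of $G_K$ of $p$-power order such that $\psi(y)=\eta(y^\sigma)/\eta(y)$ for all $y\in G_K^{\ab}$.
\end{lem}

\begin{proof}
Regard such characters as taking values in $D=\Qp/\Zp$. Put $D[\Delta]=\Z[\Delta]\otimes D$. There are exact sequences of $G_k$-modules
\[
0\to J\to D[\Delta]\xrightarrow{\aug}D\to0,\qquad
0\to D\to D[\Delta]\xrightarrow{\sigma-1}J\to0.
\]
Shapiro's lemma identifies $H^1(G_k,D[\Delta])$ with the $\Delta$-module $\Hom(G_K,D)$. The map $\aug$ induces corestriction, that is, composition with $\Ver$. By the first sequence, $\psi$ comes from $H^1(G_k,J)$. By the second sequence and Theorem \ref{thm:tate}, $H^1(G_k,D[\Delta])$ maps onto $H^1(G_k,J)$. So $\psi\in(\sigma-1)\Hom(G_K,D)$.
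\end{proof}

\begin{lem}\label{lem:free}
Let $U\subseteq P$ be a subgroup and $K=M^U$. There is a finite Galois $p$-extension $E/F$ containing $M$ such that, with $\wt{U}=\Gal(E/K)$, the group $W_U$ acts freely on the complement of the kernel of $\wt{U}^{\ab}\to U^{\ab}$.
\end{lem}

\begin{proof}
Let $1\neq\sigma\in W_U$, and let $\psi$ be a linear character of $U$. Write $\langle\sigma\rangle=V/U$, a group of order $p$, and put $k=M^V$. The transfer $G_k^{\ab}\to G_K^{\ab}$ induces the transfer $V^{\ab}\to U^{\ab}$, which is trivial by Lemma \ref{lem:ver}. So Lemma \ref{lem:90} applies to $\psi$ and gives a character $\eta_{\sigma,\psi}$ of $G_K$.

Let $E$ be the Galois closure over $F$ of the compositum of $M$ and the fields cut out by these finitely many characters. It is a compositum of cyclic $p$-extensions of $M$, so $E/F$ is a $p$-extension. Suppose that $y\in\wt{U}^{\ab}$ is fixed by some $\sigma\neq1$. Then $\psi(y)=\eta_{\sigma,\psi}(y^\sigma)/\eta_{\sigma,\psi}(y)=1$ for all $\psi$. Hence $y$ maps to $1$ in $U^{\ab}$.
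\end{proof}

\subsection{The congruences}

\begin{prop}\label{prop:cong}
For every characteristic element $f$ and every subgroup $U\subseteq P$, the element $u_U$ of \eqref{eq:u} lies in $\Lambda+I_U$.
\end{prop}

\begin{proof}
Take $E$ and $\wt{U}$ from Lemma \ref{lem:free}, and put $\wt{P}=\Gal(E/F)$. Let $\Sigma'$ be the union of $\Sigma$ and the primes ramified in $E$, and let $e\in R[P]^\times$ be as in \eqref{eq:euler}. Lift $ef$ to an element $\wt{f}\in K_1(R[\wt{P}])$, and consider
\[
\wt{u}=\cL_{\Sigma'}/\Det(\wt{f})\colon\Ch(\wt{P})\to\cQ^\times,\qquad
\alpha=\xi_{\wt{U},\Sigma'}\,\theta_{\wt{U}}(\wt{f})^{-1}\in R[\wt{U}^{\ab}].
\]
By \eqref{eq:theta} and \eqref{eq:xi}, for every linear character $\eta$ of $\wt{U}$,
\[
\eta(\alpha)=\wt{u}\bigl(\Ind_{\wt{U}}^{\wt{P}}\eta\bigr).
\]
Conjugate characters have the same induction, so $\alpha$ is invariant under $N_{\wt{P}}(\wt{U})/\wt{U}=W_U$. By \eqref{eq:euler}, $\wt{u}$ agrees with $u$ on $\Ch(P)$. Taking $\eta$ inflated from $U$ and comparing with \eqref{eq:uU}, we see that $\alpha$ maps to $u_U$ in $R[U^{\ab}]$. In particular $u_U$ is invariant under $W_U$.

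Write $u_U=\sum_{g\in U^{\ab}}a_g\,g$, where $a_g\in\Lambda$ by \eqref{eq:uU}. Then $a_g$ is the sum of the coefficients of $\alpha$ over the fibre of $\wt{U}^{\ab}$ above $g$. Let $g\neq1$, and let $n_g$ be the order of its stabilizer in $W_U$. This stabilizer acts freely on the fibre and preserves the coefficients of $\alpha$. Hence
\[
a_g\in n_gR\cap\Lambda=n_g\Lambda,
\]
the equality holding because $p$ is a prime element of $\Lambda$. Summing over representatives $g$ of the $W_U$-orbits in $U^{\ab}\setminus\{1\}$, we obtain
\[
u_U=a_1+\sum_g\frac{a_g}{n_g}\,\tr_U(g)\in\Lambda+I_U.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use induction on $|P|$. The abelian case is Theorem \ref{thm:wiles} together with \eqref{eq:xi}.

Suppose that $P$ is not abelian. Take a non-central element $h$ whose image modulo the centre is central, and an element $g$ which does not commute with $h$. Then $z=ghg^{-1}h^{-1}$ is central and non-trivial. Put $\overline{P}=P/\langle z\rangle$. By induction, the extension $M^{\langle z\rangle}F^{\cyc}/F$ has a characteristic element $\overline{\xi}\in K_1(R[\overline{P}])$ with $\Det(\overline{\xi})=\cL_\Sigma$ on $\Ch(\overline{P})$.

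Let $f$ be a characteristic element for $F^\infty/F$. By \eqref{eq:bc}, its image in $K_1(R[\overline{P}])$ has the same boundary as $\overline{\xi}$. By \eqref{eq:loc}, the two differ by the class of a unit of $\Lambda[\overline{P}]$. After multiplying $f$ by a lift of this unit to $\Lambda[P]^\times$, we may assume that $f$ maps to $\overline{\xi}$.

Now $u=\cL_\Sigma/\Det(f)$ satisfies condition (a) of Proposition \ref{prop:exp}. It satisfies (b) by \eqref{eq:uU} and Proposition \ref{prop:cong}. Hence $u=\Det(x)$ with $x\in\Lambda[P]^\times$. The element $\xi=xf$ has $\Det(\xi)=\cL_\Sigma$ and $\partial\xi=\partial f=-[C]$.
\end{proof}

\begin{rem}
The argument depends on the exponent of $P$ being $p$. For a general $p$-group the transfers need not vanish, and Galois invariance alone does not control the coefficients of $u_U$ on their images. So we do not recover the general theorem of \cite{RW3,Kakde2}.
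\end{rem}

\begin{thebibliography}{99}

\bibitem{Bass} H.~Bass, \emph{Algebraic $K$-theory}, Benjamin, 1968.

\bibitem{CN} P.~Cassou-Nogu\`es, \emph{Valeurs aux entiers n\'egatifs des fonctions z\^eta et fonctions z\^eta $p$-adiques}, Invent. Math. \textbf{51} (1979), 29--59.

\bibitem{CFKSV} J.~Coates, T.~Fukaya, K.~Kato, R.~Sujatha and O.~Venjakob, \emph{The $\mathrm{GL}_2$ main conjecture for elliptic curves without complex multiplication}, Publ. Math. IH\'ES \textbf{101} (2005), 163--208.

\bibitem{DR} P.~Deligne and K.~A.~Ribet, \emph{Values of abelian $L$-functions at negative integers over totally real fields}, Invent. Math. \textbf{59} (1980), 227--286.

\bibitem{FK} T.~Fukaya and K.~Kato, \emph{A formulation of conjectures on $p$-adic zeta functions in non-commutative Iwasawa theory}, Amer. Math. Soc. Transl. Ser. 2 \textbf{219} (2006), 1--85.

\bibitem{Hara1} T.~Hara, \emph{Iwasawa theory of totally real fields for certain non-commutative $p$-extensions}, J. Number Theory \textbf{130} (2010), 1068--1097. Section numbers refer to arXiv:0803.0211.

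\bibitem{Hara2} T.~Hara, \emph{Inductive construction of the $p$-adic zeta functions for non-commutative $p$-extensions of totally real fields with exponent $p$}, Duke Math. J. \textbf{158} (2011), 247--305; arXiv:0908.2178.

\bibitem{Jin} Y.~Jin, \emph{On the torsion congruence for zeta functions of totally real fields}, arXiv:2310.04385.

\bibitem{Kakde1} M.~Kakde, \emph{Proof of the main conjecture of noncommutative Iwasawa theory for totally real number fields in certain cases}, J. Algebraic Geom. \textbf{20} (2011), 631--683. Section numbers refer to arXiv:0802.2272.

\bibitem{Kakde2} M.~Kakde, \emph{The main conjecture of Iwasawa theory for totally real fields}, Invent. Math. \textbf{193} (2013), 539--626. Section numbers refer to arXiv:1008.0142.

\bibitem{Kato} K.~Kato, \emph{Iwasawa theory of totally real fields for Galois extensions of Heisenberg type}, preprint, 2006.

\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

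\bibitem{Oliver} R.~Oliver, \emph{Whitehead groups of finite groups}, London Math. Soc. Lecture Note Ser. \textbf{132}, Cambridge Univ. Press, 1988.

\bibitem{RW1} J.~Ritter and A.~Weiss, \emph{Toward equivariant Iwasawa theory, II}, Indag. Math. (N.S.) \textbf{15} (2004), 549--572.

\bibitem{RW2} J.~Ritter and A.~Weiss, \emph{Congruences between abelian pseudomeasures}, Math. Res. Lett. \textbf{15} (2008), 715--725.

\bibitem{RW3} J.~Ritter and A.~Weiss, \emph{On the ``main conjecture'' of equivariant Iwasawa theory}, J. Amer. Math. Soc. \textbf{24} (2011), 1015--1050; arXiv:1004.2578.

\bibitem{Serre1} J.-P.~Serre, \emph{Modular forms of weight one and Galois representations}, in: Algebraic number fields (Durham, 1975), Academic Press, 1977, 193--268.

\bibitem{Serre2} J.-P.~Serre, \emph{Sur le r\'esidu de la fonction z\^eta $p$-adique d'un corps de nombres}, C. R. Acad. Sci. Paris S\'er. A \textbf{287} (1978), 183--188.

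\bibitem{Wiles} A.~Wiles, \emph{The Iwasawa conjecture for totally real fields}, Ann. of Math. (2) \textbf{131} (1990), 493--540.

\end{thebibliography}

\end{document}
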